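\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\de}{\partial}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\ve}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\U}{\mathcal{U}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1.} #2\par\smallskip}

\begin{document}

\title[Optimal boundary regularity]{Optimal boundary regularity for the first eigenfunction of the complex Hessian operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chu, Liu and McCleerey proved that the first eigenfunction of the complex $m$-Hessian operator on a strongly $m$-pseudoconvex manifold is $C^{1,1}$ up to the boundary, and asked about higher regularity. We show that $C^{1,1}$ cannot be replaced by $C^2$ for any $3\leq m\leq n$. For the Monge-Amp\`ere operator in dimension $n\geq3$, this happens on an explicit real-analytic domain biholomorphic to the ball, so the complex analogue of the Le-Savin theorem is false. The normal derivative of a Monge-Amp\`ere eigenfunction is always semiconvex along the boundary, and in our examples it has a corner.
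\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main Results}
The first eigenfunction of the real Monge-Amp\`ere operator, introduced by Lions \cite{Lions85}, solves an equation which degenerates along the boundary. On a smooth uniformly convex domain it is nevertheless smooth up to the boundary, by work of Savin \cite{Savin14} and Le-Savin \cite{LS17}. We show that complex eigenfunctions behave differently.

Let $(\Omega,\omega)$ be a strongly $m$-pseudoconvex K\"ahler manifold of dimension $n$, and let $0<f\in C^\infty(\ov\Omega)$. The eigenvalue problem for the complex $m$-Hessian operator is:
\begin{equation}\label{eigen}
\begin{cases}
(\ddbar u_1)^m\wedge\omega^{n-m}=(-\lambda_1u_1)^mf^m\omega^n&\text{in }\Omega,\\
u_1=0&\text{on }\de\Omega,\\
\inf_\Omega u_1=-1.
\end{cases}
\end{equation}
Extending work of Badiane-Zeriahi \cite{BZ23}, Chu-Liu-McCleerey \cite[Theorem 1.1]{CLM24} proved that \eqref{eigen} has exactly one solution with $\lambda_1>0$ and with $u_1\in C^\infty(\Omega)\cap C^{1,1}(\ov\Omega)$ an $m$-subharmonic function. Higher boundary regularity is the first open problem in \cite[Subsection 1.4]{CLM24}.

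Write $z=(z_1,w)\in\C\times\C^{n-1}$, and set:
\[
\Omega_M=\big\{|z_1|^2+e^{-M\Re z_1^2}|w|^2<1\big\},\qquad \Sigma=\{z_1=0,\ |w|=1\}.
\]
The domain $\Omega_M$ is the image of the unit ball $B$ under an automorphism of $\C^n$. It is therefore strongly pseudoconvex, with real-analytic boundary. Domains in $\C^n$ always carry the Euclidean metric. Our main result is:

\begin{theorem}\label{T1}
Let $m=n\geq3$, let $M$ be sufficiently large, and let $u_1$ be the eigenfunction of $\Omega_M$ with $f\equiv1$. Then the restriction of $|\nabla u_1|$ to the boundary is not differentiable at any point of $\Sigma$. In particular, $u_1$ is not $C^2$ up to the boundary.

The same is true for the eigenfunction of the unit ball with $f=e^{M\Re z_1^2}$.
\end{theorem}

It follows that the regularity in \cite{CLM24} is optimal whenever $m\geq3$:

\begin{theorem}\label{T2}
For every $3\leq m\leq n$, there is an $n$-dimensional strongly $m$-pseudoconvex K\"ahler manifold $(\Omega,\omega)$ whose eigenfunction, with $f\equiv1$, does not belong to $C^2(\ov\Omega)$.
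\end{theorem}

For the Monge-Amp\`ere operator, the $C^{1,1}$ bound can still be supplemented by a one-sided bound of third order. By Theorem \ref{T1}, the opposite bound fails when $n\geq3$.

\begin{theorem}\label{T3}
Let $m=n\geq2$. For every strongly pseudoconvex $(\Omega,\omega)$ and every $0<f\in C^\infty(\ov\Omega)$, the function $|\nabla u_1|$ is semiconvex on $\de\Omega$.
\end{theorem}

The proof of Theorem \ref{T1} has two further applications. In the real case, global $C^{2,\beta}$ estimates hold when the right-hand side vanishes like any positive power of the distance to the boundary \cite{LS17}. This fails in every complex dimension $n\geq2$:

\begin{theorem}\label{T4}
Let $n\geq2$ and $q>2$. If $N$ is sufficiently large, then the continuous plurisubharmonic solution of
\[
\det(u_{i\ov j})=e^{N\Re z_1^2}(1-|z|^2)^q\ \text{ in }B,\qquad u=0\ \text{ on }\de B,
\]
does not belong to $C^2(\ov B)$.
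\end{theorem}

The case $m=1$ of \eqref{eigen} is linear, and there $u_1$ is smooth. We do not decide whether $u_1$ is always $C^2$ in the remaining case $m=2$. We do show that it satisfies no Schauder estimate depending polynomially on $(\inf f)^{-1}$ and the $C^k$ norms of $f$:

\begin{theorem}\label{T5}
Let $m=n=2$ and $0<\gamma<1$. If $N$ is sufficiently large, then the eigenfunction of $B$ with $f=e^{N(\Re z_1^2-1)/2}$ satisfies:
\[
\|u_1\|_{C^{2,\gamma}(\ov B)}\geq\exp\big((\inf\nolimits_Bf)^{-1/400}\big),
\]
where the left-hand side is allowed to be infinite.
\end{theorem}

\subsection{Remarks on the Proofs}
We work on the ball, where the weight concentrates near the two points $(\pm1,0)$. A Legendre transform in $\log|w|^2$ turns the solution into an increasing family of functions $W(\cdot,t)\geq0$ on the hyperbolic plane. They satisfy:
\[
\Delta W+G\,W_{tt}=\Delta\phi\ \text{ on }\{W>0\},\qquad 0\leq G\leq\ve\,W_t^{\,q}.
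\]
Here $\phi$ is a potential for the hyperbolic metric, $\ve$ is small, and $q$ is the order to which the right-hand side vanishes at the boundary. For the eigenfunction, $q=n$.

When $G=0$ this is the Hele-Shaw flow, with pressure $W_t$. In our example two horodiscs grow and collide. The normal derivative of $u_1$ is essentially the reciprocal of the time at which the fluid arrives at a point, and this time has a corner at the collision.

The difficulty is that $G>0$. The extra term makes the equation elliptic in space and time, and it could smooth the corner at a scale too small for a compactness argument to see. At distance $r$ from the collision, the pressure has size $r$ and the time scale is $r^2$. The extra term thus has relative size $\ve r^{q-2}$, which decays when $q>2$. We make this rigorous by following the collision through all scales with an improvement of flatness argument. No pointwise bound for $W_{tt}$ is needed, because $W_t^qW_{tt}$ is a time derivative and can be averaged.

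\subsection{Previous Works}
Wang \cite{Wang94} constructed $C^{1,1}$ eigenfunctions for the real Hessian operators. Boundary smoothness for the real Monge-Amp\`ere operator was proved in the plane by Hong-Huang-Wang \cite{HHW11}, before the general result in \cite{Savin14,LS17}. Qiu-Yan \cite{QY26} recently proved it for the real $k$-Hessian operators, $2\leq k<n$, on uniformly convex domains. For the complex Monge-Amp\`ere eigenfunction, the best previous global regularity result known to us is that of \cite{CLM24}; see also \cite{CLMZ26}.

The closest earlier counterexamples concern the homogeneous equation. Bedford-Demailly \cite{BD88} found a pluricomplex Green function which is not $C^2$ up to the boundary, and Coman \cite{Coman00} showed that the two-pole Green function of the ball is $C^{1,1}$ but not $C^2$. The Legendre duality between the homogeneous equation and the Hele-Shaw flow is due to Ross-Witt Nystr\"om \cite{RW15}. So is the observation that a self-tangency of the flow destroys second derivatives at the boundary \cite[Theorem B]{RW19}. We take this mechanism from them. Our contribution is to show that it survives a right-hand side which is positive throughout the interior.

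Our local analysis uses an idea from the obstacle problem: near a singular point, the solution minus its quadratic part resembles a solution of the thin obstacle problem \cite{FS19,FRS20}. For improvement of flatness near solutions of odd homogeneity, see Savin-Yu \cite{SY23}. The proof of Theorem \ref{T3} localizes the automorphism argument of Bedford-Taylor \cite{BT76}.

\subsection{Further Directions}
The main remaining case is $m=2$, where the extra term above is scale invariant. Also, for $3\leq m<n$ our examples contain compact complex submanifolds, and we do not know an example which is a domain in $\C^n$. Finally, we do not know whether Theorem \ref{T1} can occur on a strongly convex domain with $f\equiv1$, or whether the corner survives perturbations which break the symmetry.

\subsection{Outline}
Section \ref{S2} fixes notation and lists the tools we use. Section \ref{S3} contains the estimates for the Legendre transform, and Section \ref{S4} iterates them to produce the corner. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Section \ref{S5}, and Theorems \ref{T4} and \ref{T5} in Section \ref{S6}.

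\section{Background Results}\label{S2}

\subsection{Definitions}
As in \cite{CLM24}, the interior $\Omega$ of a compact K\"ahler manifold with smooth boundary is {\bf strongly $m$-pseudoconvex} if it has a smooth defining function $\rho$, negative in $\Omega$, for which the eigenvalues of $\ddbar\rho$ lie in the open cone $\Gamma_m=\{\sigma_1>0,\dots,\sigma_m>0\}$ at every point of $\ov\Omega$. On $\C^n$ we take $\omega=\ddbar|z|^2$. For $m=n$, the equation in \eqref{eigen} is then $\det(u_{i\ov j})=(-\lambda_1uf)^n$. Multiplying $f$ by a constant does not change the eigenfunction.

On the unit ball $B\subset\C^n$, $n\geq2$, we set:
\[
\dd=1-|z|^2,\qquad g_N=e^{N(\Re z_1^2-1)}\leq1.
\]
A function on $B$ is {\bf symmetric} if it is invariant under $z_1\mapsto-z_1$, under $z\mapsto\ov z$, and under unitary transformations of $w$.

\begin{definition}\label{class}
Fix $q\geq2$ and $A\geq1$. For $N\geq4$, let $\U_N=\U_N(n,q,A)$ be the set of symmetric plurisubharmonic functions $u\in C^\infty(B)\cap C^1(\ov B)$ such that, in $B$:
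\[
N^{-A}\dd\leq-u\leq\min\{1,N^A\dd\},\qquad 0<\det(u_{i\ov j})\leq N^Ag_N\,(-u)^q.
\]
\end{definition}

Unless stated otherwise, $C$ and $c$ are positive constants depending only on $n,q,A$. We write $o(1)$ for a quantity tending to $0$ as $N\to\infty$, uniformly in $u\in\U_N$.

\subsection{Maximum and minimum principles}
We use three standard results.
\begin{enumerate}
\item (Comparison principle \cite{BT76}.) Let $u,v$ be plurisubharmonic on a bounded open set $O$ and continuous on $\ov O$. If $\det(v_{i\ov j})\geq\det(u_{i\ov j})$ in $O$ and $v\leq u$ on $\de O$, then $v\leq u$ in $O$.
\item (Aleksandrov's estimate \cite[Lemma 9.2]{GT01}, in the form of \cite{Bl05}.) If $u\in C^2(B)\cap C^0(\ov B)$ is plurisubharmonic and vanishes on $\de B$, then:
\begin{equation}\label{ABP}
\sup_B|u|\leq C\Big(\int_B\det(u_{i\ov j})^2\Big)^{1/2n}.
\end{equation}
\item (Kiselman's minimum principle \cite{Kis78}.) Let $v(\zeta,\xi)$ be plurisubharmonic on a convex domain in $\C^2$. If the domain and $v$ are invariant under imaginary translations of $\xi$, then $\inf_\xi v(\zeta,\xi)$ is subharmonic in $\zeta$ or identically $-\infty$.
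\end{enumerate}

We also need a quantitative Hopf lemma.

\begin{lemma}\label{Hopf}
If $u\in C^2(B)\cap C^0(\ov B)$ is subharmonic and vanishes on $\de B$, then:
\[
-u(z)\geq c\,\dd(z)\int_B\dd\,\Delta u=4nc\,\dd(z)\int_B(-u).
\]
\end{lemma}

\begin{proof}
The function $-u$ is the Green potential of $\Delta u$. The Green function $G(z,z')$ of $B$ is a positive multiple of $|z-z'|^{2-2n}-(|z-z'|^2+\dd(z)\dd(z'))^{1-n}$, so it is at least $c\,\dd(z)\dd(z')$. Its integral in $z$ is $\dd(z')/4n$.
\end{proof}

\section{A Priori Estimates}\label{S3}

Throughout this section, $u\in\U_N$.

\subsection{The Legendre transform}
Let $S=\{\zeta=x+\sqrt{-1}y:|y|<\pi/2\}$ and $\phi=-\log\cos y$. The map
\[
(\zeta,\tilde w)\longmapsto(z_1,w)=\Big(\tanh\frac\zeta2,\ \frac{\tilde w}{\cosh(\zeta/2)}\Big)
\]
is a biholomorphism from $\{\zeta\in S,\ |\tilde w|^2<\cos y\}$ onto $B$. Since $2|\cosh(\zeta/2)|^2=\cosh x+\cos y\geq1$, its Jacobian determinant $\mathcal J$ is bounded. We have:
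\[
1-|z_1|^2=\frac{2\cos y}{\cosh x+\cos y},\qquad 1-\Re z_1^2=\frac{2(1+\cosh x\cos y)}{(\cosh x+\cos y)^2},
\]
and hence:
\begin{equation}\label{coords}
e^{-|x|}\cos y\leq1-|z_1|^2\leq2\cos y,\qquad g_N\leq\exp\big(-\tfrac N2e^{-2|x|}\big).
\end{equation}

Set $\ell=\log|\tilde w|^2$ and $s=\ell+\phi$. Then $|w|^2=e^s(1-|z_1|^2)$ and $\dd=(1-e^s)(1-|z_1|^2)$. By symmetry we may write:
\[
u=U(\zeta,s)=\tilde U(\zeta,\ell),\qquad \zeta\in S,\ s\leq0,
\]
where $U$ is even in $x$ and in $y$, and $U(\zeta,0)=0$. Since $u$ is strictly plurisubharmonic, $U_{ss}>0$ for $s<0$. Since $U$ is bounded, it follows that $U_s>0$. Define:
\[
W(\zeta,t)=\max_{s\leq0}\big(s-tU(\zeta,s)\big)\quad(t\geq0),\qquad t_*(\zeta)=\frac1{U_s(\zeta,0)}.
\]
The maximum is attained at a unique point $s(\zeta,t)\in[-t,0]$. On $\de B$ we have $du=\frac12|\nabla u|\,d|z|^2$, so:
\begin{equation}\label{normal}
|\nabla u|=\frac2{(1-|z_1|^2)\,t_*(\zeta)}\quad\text{on }\de B\cap\{w\neq0\}.
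\end{equation}
For functions of $(\zeta,t)$, the operator $\Delta$ and the word ``superharmonic'' refer to the variable $\zeta$.

\begin{lemma}\label{Legendre}
The function $W$ has the following properties.
\begin{enumerate}
\item It is $C^1$, even in $x$ and $y$, and convex in $t$, with $W_t=-U(\zeta,s(\zeta,t))\in[0,1]$.
\item We have $0\leq W\leq2tN^A\cos y$, and $W(\zeta,t)>0$ if and only if $t>t_*(\zeta)$.
\item $W-\phi$ is superharmonic in $S$.
\item $W$ is smooth on $\{W>0\}$. There is $C_1=C_1(n,q,A)$ such that, on $\{W>0,\ t\leq2N^{A+1}\}$:
\[
\Delta(W-\phi)\geq-\ve(|x|)\,\de_t\big(W_t^{q+1}\big),\qquad \ve(L):=N^{C_1}\exp\big(-\tfrac N2e^{-2L}\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The maximizer is unique, hence continuous in $(\zeta,t)$, and (1) follows. The bounds in (2) follow from Definition \ref{class} and \eqref{coords}. By concavity in $s$, the maximum is positive exactly when $1-tU_s(\zeta,0)<0$.

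For (3), note that $\phi-W$ is the infimum in $\xi$ of the plurisubharmonic function $t\tilde U(\zeta,\Re\xi)-\Re\xi$ on the convex domain $\{\Re\xi+\phi<0\}$. Kiselman's minimum principle applies.

For (4), computing the complex Hessian in the coordinates $(\zeta,\tilde w)$ gives:
\[
\tilde U_\ell^{\,n-2}\big(\tilde U_{\zeta\ov\zeta}\tilde U_{\ell\ell}-|\tilde U_{\zeta\ell}|^2\big)=|\tilde w|^{2n-2}|\mathcal J|^2\det(u_{i\ov j})=:F.
\]
Where $W>0$ the maximizer is interior, so $W-\phi=\ell-t\tilde U$, with $\ell$ determined by $t\tilde U_\ell=1$. The implicit function theorem shows that $W$ is smooth there, and:
\[
W_{tt}=\frac1{t^3\tilde U_{\ell\ell}},\qquad (W-\phi)_{\zeta\ov\zeta}=-t\Big(\tilde U_{\zeta\ov\zeta}-\frac{|\tilde U_{\zeta\ell}|^2}{\tilde U_{\ell\ell}}\Big)=-t^{n+2}FW_{tt}.
\]
At the maximizer, $F\leq CN^Ag_NW_t^q$. Now use \eqref{coords}.
\end{proof}

By (2), $W$ extends continuously by zero to $\de S$. The next lemma compares $W$ with supersolutions of the obstacle problem. It is the only place where (4) is used.

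\begin{lemma}\label{comparison}
Let $O\subset S\cap\{|x|\leq L,\ |y|\leq R\}$ be open, let $0\leq t<t+\tau\leq2N^{A+1}$, and suppose that $W_t\leq P$ on $O\times[t,t+\tau]$. Let $V\in C^0(\ov O)$ be non-negative, with $V-\phi$ superharmonic in $O$ and $V\geq W(\cdot,t)$ on $\de O$. Then:
\[
W(\cdot,t)\leq V+P\tau+\frac{\ve(L)P^{q+1}R^2}{\tau}\quad\text{in }O.
\]
\end{lemma}

\begin{proof}
Let $\ov W$ be the average of $W$ over $[t,t+\tau]$, so that $W(\cdot,t)\leq\ov W\leq W(\cdot,t)+P\tau$ on $\ov O$. On the open set $O'=O\cap\{W(\cdot,t)>V\}$, the function $W$ is positive at time $t$ and at all later times. Integrating Lemma \ref{Legendre} (4) in time gives $\Delta(\ov W-\phi)\geq-\ve(L)P^{q+1}/\tau$ in $O'$. Hence
\[
\ov W-V+\ve(L)P^{q+1}y^2/\tau
\]
is subharmonic in $O'$. Since $\ov W-V\leq P\tau$ on $\de O'$, the maximum principle gives the claim.
\end{proof}

\subsection{Global estimate}
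For $|b|\leq1/2$, define:
\[
V_b=e^{X_+}-1-X_+,\qquad X=b+|x|-\phi,\qquad X_+=\max\{X,0\}.
\]
The set $\{V_b>0\}$ is a union of two horodiscs, which are tangent at the origin when $b=0$. The function $e^X=e^{b+|x|}\cos y$ is harmonic off the axis $\{x=0\}$. Therefore:
\begin{equation}\label{Vb}
\Delta V_b=\chi_{\{X>0\}}\Delta\phi+\mu_b,
\end{equation}
where $\mu_b$ is the measure $2(e^b\cos y-1)_+\,dy$ on the axis.

\begin{proposition}\label{global}
Let $0<|b|\leq1/2$. For large $N$, there is a time $t_b\leq N^{A+1}$ such that:
\[
|W(\cdot,t_b)-V_b|\leq C|b|^{3/2}\log\frac1{|b|}+o(1)\quad\text{on }S\cap\{|x|\leq1\}.
\]
\end{proposition}

\begin{proof}
Put $L=\frac14\log N$ and $S_L=S\cap\{|x|<L\}$. Then $\ve(L)=N^{C_1}e^{-\sqrt N/2}$. With $P=1$ and $\tau=\sqrt{\ve(L)}$, the error in Lemma \ref{comparison} is $o(1)$ for every $O\subset S_L$ and $t\leq N^{A+1}$.

\step{1}{Choice of $t_b$.}
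For odd $j\geq1$, let:
\[
c_j(t)=\frac2\pi\int_{-\pi/2}^{\pi/2}W(L+\sqrt{-1}y,t)\cos jy\,dy.
\]
Taking $s=-1$ in the definition of $W$ gives $W\geq\frac12tN^{-A}e^{-L}\cos y-1$ on $\{x=L\}$. Thus $c_1(N^{A+1})\geq\frac12N^{3/4}-2$, while $c_1(0)=0$. For large $N$, we can therefore choose $t_b\leq N^{A+1}$ with $c_1(t_b)=2e^b\cosh L$. In the rest of the proof, $t=t_b$.

\step{2}{$|W-V_b|\leq CL$ on $\de S_{L/2}$.}
Let $H$ be the harmonic function in $S_L$ with the same boundary values as $W$:
\[
H=\sum_{j\text{ odd}}c_j\,\frac{\cosh jx}{\cosh jL}\cos jy.
\]
Since $W\geq0$ and $|\cos jy|\leq j\cos y$, we have $|c_j|\leq jc_1\leq Cje^L$. So on $\{|x|=L/2\}$:
\begin{equation}\label{firstmode}
|H-2e^b\cosh x\cos y|\leq C\sum_{j\geq3}je^{L-jL/2}\leq C.
\end{equation}

Lemma \ref{comparison} with $V=H$ gives $W\leq H+o(1)$. For a lower bound, put $\Lambda=2N^{2A+1}$. The superharmonic function $\Lambda\cos y$ lies above $W$, and hence above $H$. Thus $W\geq0\geq H-1$ wherever $\Lambda\cos y\leq1$. On the remaining rectangle, $W-\phi-H$ is superharmonic, with boundary values at least $-1-\log\Lambda$. As $\phi\geq0$, we conclude that $|W-H|\leq CL$ in $S_L$.

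On $\{|x|=L/2\}$ we also have $|2e^b\cosh x\cos y-e^X|\leq C$ and $0\leq e^X-V_b\leq1+X_+\leq CL$. With \eqref{firstmode}, this proves the claim on the vertical sides. On the horizontal sides, $W=V_b=0$.

\step{3}{Conclusion.}
By Step 2, the positive harmonic function
\[
\Gamma=CL\,\frac{\cosh(x/2)\cos(y/2)}{\cosh(L/4)}
\]
dominates $|W-V_b|$ on $\de S_{L/2}$. Moreover, $\Gamma=o(1)$ on $\{|x|\leq1\}$.

Where $V_b-\Gamma-W$ is positive we have $X>0$, so this function is subharmonic there, by \eqref{Vb} and Lemma \ref{Legendre} (3). Hence $W\geq V_b-\Gamma$ in $S_{L/2}$.

For the upper bound, let $E_b\geq0$ be the Green potential of $\mu_b$ in $S$:
\[
E_b(\zeta)=\frac1{2\pi}\int\log\bigg|\frac{e^\zeta+e^{\ov{\zeta'}}}{e^\zeta-e^{\zeta'}}\bigg|\,d\mu_b(\zeta').
\]
By \eqref{Vb}, Lemma \ref{comparison} applies to $V=V_b+E_b+\Gamma$ in $S_{L/2}$. It gives $W\leq V_b+E_b+\Gamma+o(1)$. If $b<0$, then $E_b=0$. If $b>0$, then $\mu_b$ has density at most $4b$ and is supported in $\{|y|\leq\sqrt{2b}\}$. For $|x|\leq1$ the logarithm is at most $\log(C/|y-y'|)$, so $E_b\leq Cb^{3/2}\log(1/b)$ there.
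\end{proof}

\subsection{Local estimate}
Write $D_r=\{|\zeta|<r\}$ and $D_r^+=D_r\cap\{x>0\}$. Define:
\[
p=\phi+\log|\cosh\zeta|=\frac12\log\Big(1+\frac{\sinh^2x}{\cos^2y}\Big),\qquad h=W-p,
\]
\[
Q=|x|(x^2-3y^2).
\]
On $D_{1/2}$ we have $p\geq x^2/4$ and $p=x^2/2+O(|\zeta|^4)$. Since $p-\phi$ is harmonic, $h$ is superharmonic. It is also even in $x$ and $y$, non-decreasing in $t$, and non-negative on the axis. We measure its linear part by:
\[
\beta_r(t)=\frac2{\pi r}\int_{-\pi/2}^{\pi/2}h(re^{\sqrt{-1}\vartheta},t)\cos\vartheta\,d\vartheta.
\]
This is a non-decreasing $C^1$ function of $t$. For any constants $a,b,E$:
\begin{equation}\label{beta}
\big|h(\cdot,t)-b|x|-aQ\big|\leq E\ \text{ on }\de D_r\quad\Longrightarrow\quad|\beta_r(t)-b|\leq2E/r.
\end{equation}

\begin{definition}
An interval $I=[t^-,t^+]\subset[0,N^{A+1}]$ is {\bf $(r,\delta,a,K)$-flat} if:
\begin{enumerate}
\item[(F1)] $\beta_r(t^\pm)=\pm\delta r^2$;
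\item[(F2)] $|h-aQ|\leq5\delta r^3$ on $D_{2r}\times I$;
\item[(F3)] $W_t\leq K(|x|+\delta^{1/4}r)$ on $D_{2r}\times I$.
\end{enumerate}
\end{definition}

The following improvement of flatness is our main estimate.

\begin{proposition}\label{local}
There are positive constants $\theta\leq1/16$, $\bar\delta$ and $C_2$, depending only on $q$, with $\theta^{q-2}\leq1/8$ if $q>2$, such that the following holds. Suppose that $I$ is $(r,\delta,a,K)$-flat, where:
\begin{equation}\label{small}
\delta\leq\bar\delta,\qquad r\leq\delta^2,\qquad\tfrac1{12}\leq a\leq\tfrac13,\qquad\ve(1)K^{q+2}r^{q-2}\leq\delta^3.
\end{equation}
Then for each $\delta'\in[\delta/2,\delta]$, there is a $(\theta r,\delta',a',K')$-flat interval $I'\subset I$ with:
\[
|a'-a|\leq10\delta,\qquad K'=(1+C_2\delta^{1/4})K.
\]
\end{proposition}

\begin{proof}
In this proof, $C$ depends only on $q$, and not on $\theta$. We choose $\theta$ first, and then take $\bar\delta$ small. Set:
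\[
r'=\theta r,\qquad\eta=\delta^{4/3}r^3,\qquad\tau_1=\frac{\delta r^2}{8K},
\]
and note that $r^4\leq\eta$. By (F3), $W_t\leq3Kr$ on $D_{2r}\times I$, and $\beta_r'\leq8K/\pi\leq3K$ on $I$.

Call $t\in I$ \emph{early} if $\beta_r(t)\leq\frac58\delta r^2$. If $t$ is early, then (F1) shows that $t+\tau_1\in I$. If moreover $\beta_r(t)\leq\frac14\delta r^2$, then $t+\tau_1$ is early as well. In Steps 1--3 we fix an early time $t$ and write $h=h(\cdot,t)$.

\step{1}{Comparison with superharmonic functions.}
Let $O\subset D_{2r}$ be open, and let $k\in C^0(\ov O)$ be superharmonic in $O$. We claim:
\begin{equation}\label{localcomp}
k\geq h\text{ on }\de O\ \text{ and }\ k\geq-5r^2|x|\text{ in }O\quad\Longrightarrow\quad h\leq k+C\eta\text{ in }O.
\end{equation}
Indeed, $V=p+k+25r^4\geq(|x|/2-5r^2)^2\geq0$. Apply Lemma \ref{comparison} with $L=1$, $R=2r$, $P=3Kr$ and $\tau=\delta^{4/3}r^2/K\leq\tau_1$. By \eqref{small}, the error is at most:
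\[
3\eta+C\ve(1)K^{q+2}r^{q+1}\delta^{-4/3}\leq3\eta+C\delta^{5/3}r^3\leq C\eta.
\]

\step{2}{Estimates near the axis.}
We show that:
\begin{equation}\label{axis}
h\geq-5r^2|x|\ \text{ on }\ov{D_r},\qquad0\leq h\leq C\eta\ \text{ on }\ov{D_r}\cap\{x=0\}.
\end{equation}
Fix $|y_0|\leq r$, and let $O\subset D_{2r}$ be the disc of radius $r$ centered at $\sqrt{-1}y_0$. The function
\[
\psi=10\delta r^2|x|+5\delta r\big((y-y_0)^2-x^2\big)
\]
is harmonic off the axis, non-negative in $O$, and at least $5\delta r^3$ on $\de O$. So $h-aQ+\psi$ is superharmonic on each half of $O\setminus\{x=0\}$, with non-negative boundary values by (F2). Evaluating on $\{y=y_0\}$ gives $h\geq aQ-10\delta r^2|x|$. Since $aQ\geq-4r^2|x|$ on $D_{2r}$, the first part of \eqref{axis} follows.

For the second part, let $\sigma=\sqrt{40\delta}\,r\leq r$, and define:
\[
k=aQ+\psi+\frac{10\delta r^2}\pi\int_{-\sigma}^\sigma\log\frac{3r}{|\zeta-\sqrt{-1}y'|}\,dy'.
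\]
The integral is non-negative on $D_{2r}$. Hence $k\geq aQ\geq-5r^2|x|$ in $O$, and $k\geq h$ on $\de O$. The Laplacian of $k$ is a measure on the axis, with density:
\[
-6ay^2+20\delta r^2\chi_{\{|y|\geq\sigma\}}\leq0.
\]
Thus \eqref{localcomp} applies, and:
\[
h(\sqrt{-1}y_0)\leq k(\sqrt{-1}y_0)+C\eta\leq C\delta^{3/2}\log(1/\delta)\,r^3+C\eta\leq C\eta.
\]

\step{3}{Harmonic approximation.}
Let $H=H(\cdot,t)$ be the bounded harmonic function on $D_r^+$ which equals $h$ on the semicircle and $0$ on the diameter. Let $\tilde H$ be the harmonic function which equals $h$ on all of $\de D_r^+$. By \eqref{axis}, we have $H\leq\tilde H\leq H+C\eta$ and $\tilde H\geq-5r^2x$. Superharmonicity gives $h\geq\tilde H$, and \eqref{localcomp} gives $h\leq\tilde H+C\eta$. Therefore:
\begin{equation}\label{harmonic}
H\leq h\leq H+C\eta\quad\text{in }D_r^+.
\end{equation}
Since $h$ is even in $y$, we can expand:
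\[
H-aQ=\sum_{j\text{ odd}}\alpha_j(t)\Re(\zeta/r)^j,
\]
where
\[
\alpha_j(t)=\frac2\pi\int_{-\pi/2}^{\pi/2}(h-aQ)(re^{\sqrt{-1}\vartheta})\cos j\vartheta\,d\vartheta.
\]
Here $\alpha_1=r\beta_r$, and $|\alpha_j|\leq10\delta r^3$ by (F2). Put $a(t)=a+\alpha_3(t)/r^3$. Then on $D_{2r'}$:
\begin{equation}\label{expansion}
\big|h-\beta_r(t)|x|-a(t)Q\big|\leq C\theta^5\delta r^3+C\eta\leq\tfrac12\delta'r'^3,
\end{equation}
provided $\theta$ is small and $\bar\delta$ is small in terms of $\theta$. We fix such a $\theta\leq1/16$, with $\theta^{q-2}\leq1/8$ if $q>2$.

Since $h$ is monotone in time and $|\cos3\vartheta|\leq3\cos\vartheta$, any two early times satisfy:
\begin{equation}\label{monotone}
|a(t)-a(\tilde t)|\leq3r^{-2}|\beta_r(t)-\beta_r(\tilde t)|.
\end{equation}

\step{4}{The new interval.}
Let $J=\{t\in I:|\beta_r(t)|\leq2\delta'r'^2\}$. This is an interval on which $\beta_r\leq\frac14\delta r^2$, and $\beta_r=\pm2\delta'r'^2$ at its endpoints. By \eqref{beta} and \eqref{expansion}, $|\beta_{r'}-\beta_r|\leq\delta'r'^2$ on $J$. So $J$ contains an interval $I'$ at whose endpoints $\beta_{r'}=\pm\delta'r'^2$. This is (F1).

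Let $a'$ be the value of $a(t)$ at one point of $I'$. Then $|a'-a|\leq10\delta$, and \eqref{monotone} gives $|a(t)-a'|\leq12\theta^2\delta'$ on $I'$. By \eqref{expansion}, on $D_{2r'}\times I'$ we have:
\[
|h-a'Q|\leq\big(\tfrac12+4+96\theta^2\big)\delta'r'^3\leq5\delta'r'^3.
\]
This is (F2).

\step{5}{The bound on $W_t$.}
Let $t\in I'$. Both $t$ and $t+\tau_1$ are early. By convexity in time and \eqref{harmonic}, in $D_r^+$ we have:
\[
W_t(\cdot,t)\leq\frac{h(\cdot,t+\tau_1)-h(\cdot,t)}{\tau_1}\leq Z+CK\delta^{1/3}r,
\]
where $Z=(H(\cdot,t+\tau_1)-H(\cdot,t))/\tau_1$. The bounded harmonic function $Z$ vanishes on the diameter. By (F3) for $I$, it is at most $K(x+\delta^{1/4}r)$ on the semicircle. The harmonic measure of the semicircle is at most $C_2x/r$ on $D_{r/2}^+$, so $Z\leq(1+C_2\delta^{1/4})Kx$ there. Finally, $C\delta^{1/3}\leq\theta(\delta/2)^{1/4}$ if $\bar\delta$ is small. Since $W$ is even in $x$, this proves (F3) for $I'$.
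\end{proof}

\section{Corner Theorem}\label{S4}

We first use the global estimate to start the iteration.

\begin{lemma}\label{start}
If $\delta_0>0$ is sufficiently small, $r_0=\delta_0^2$ and $K_0=(\delta_0^{1/4}r_0)^{-1}$, then for large $N$, every $u\in\U_N$ has an $(r_0,\delta_0,\frac16,K_0)$-flat interval $I_0$.
\end{lemma}

\begin{proof}
Let $b=\pm2\delta_0r_0^2$. On $D_{2r_0}$ we have $X=|x|+b-y^2/2+O(r_0^4)\geq-Cr_0^2$, and so:
\[
V_b=\tfrac12X^2+\tfrac16X^3+O(r_0^4)=p+b|x|+\tfrac16Q+O(r_0^4).
\]
Proposition \ref{global} then gives, on $D_{2r_0}$:
\[
\big|h(\cdot,t_b)-b|x|-\tfrac16Q\big|\leq C\delta_0^8+C\delta_0^{15/2}\log(1/\delta_0)+o(1)\leq\tfrac12\delta_0^7=\tfrac12\delta_0r_0^3,
\]
if $\delta_0$ is small and $N$ is large. By \eqref{beta}, $\beta_{r_0}\leq-\delta_0r_0^2$ at one of the two times $t_b$, and $\beta_{r_0}\geq\delta_0r_0^2$ at the other. So some interval $I_0$ between them satisfies (F1). Monotonicity in $t$ gives $|h-\frac16Q|\leq\frac92\delta_0r_0^3$ on $D_{2r_0}\times I_0$, which implies (F2). Condition (F3) holds because $W_t\leq1$.
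\end{proof}

Fix $\delta_0\leq\bar\delta$ as in Lemma \ref{start}, so small that $80\delta_0^{1/4}\leq\frac1{12}$ and $\exp(8C_2\delta_0^{1/4})\leq2$. Put $r_j=\theta^jr_0$. Suppose that numbers $\delta_j$, with $\delta_j/2\leq\delta_{j+1}\leq\delta_j$, satisfy:
\begin{equation}\label{budget}
\sum_{j<j_0}\delta_j^{1/4}\leq8\delta_0^{1/4},\qquad\ve(1)(2K_0)^{q+2}r_j^{q-2}\leq\delta_j^3\quad\text{for }j<j_0.
\end{equation}
Then Proposition \ref{local} can be applied $j_0$ times. Indeed, $r_j\leq\delta_j^2$ because $\theta\leq1/4$, and the first condition in \eqref{budget} keeps $|a_j-\frac16|\leq\frac1{12}$ and $K_j\leq2K_0$. We obtain nested compact intervals $I_j$, $j\leq j_0$, with:
\begin{equation}\label{scales}
|h|\leq Cr_j^3\quad\text{and}\quad W_t\leq Cr_j\qquad\text{on }D_{2r_j}\times I_j.
\end{equation}
We also record that $\ve(1)\leq N^{C_1}e^{-N/15}$, since $2e^2<15$.

\begin{theorem}\label{corner}
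Let $q>2$, and let $N$ be sufficiently large in terms of $n,q,A$. For every $u\in\U_N$ there is $c_u>0$ such that:
\[
|\nabla u|(\sin\vartheta,\,w\cos\vartheta)\geq|\nabla u|(0,w)+c_u|\vartheta|\qquad\text{for }|w|=1,\ |\vartheta|\leq c_u.
\]
In particular, the restriction of $|\nabla u|$ to $\de B$ is not differentiable at any point of $\Sigma$.
\end{theorem}

\begin{proof}
Take $\delta_j=2^{-j}\delta_0$. Since $r_j^{q-2}\leq8^{-j}$, condition \eqref{budget} holds for every $j_0$ as soon as $\ve(1)(2K_0)^{q+2}\leq\delta_0^3$. This is true for large $N$. So the iteration never stops, and we can choose $t_0\in\bigcap_jI_j$. By \eqref{scales}:
\[
|h(\zeta,t_0)|\leq C|\zeta|^3,\qquad W_t(\zeta,t_0)\leq C|\zeta|\qquad\text{on }D_{r_0}.
\]
In particular $W(0,t_0)=0$, which means that $t_0\leq t_*(0)$. For small real $\zeta=x\neq0$, we have $W(x,t_0)\geq x^2/4-C|x|^3\geq x^2/8$. Since $W(x,\cdot)$ is convex and vanishes at $t_*(x)$:
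\[
\frac{x^2}8\leq\big(t_0-t_*(x)\big)W_t(x,t_0)\leq C|x|\big(t_0-t_*(x)\big).
\]
Hence $t_*(x)\leq t_*(0)-c|x|$. At the points of $\de B$ with $z_1=\tanh(x/2)$, formula \eqref{normal} now gives:
\[
|\nabla u|\geq\frac2{t_*(x)}\geq\frac2{t_*(0)}+\frac{2c|x|}{t_*(0)^2}.
\]
The first term on the right is the value of $|\nabla u|$ on $\Sigma$.
\end{proof}

When $q=2$, the iteration still runs for exponentially many steps.

\begin{theorem}\label{critical}
Let $q=2$ and $0<\gamma<1$. If $N$ is sufficiently large in terms of $n,A,\gamma$, then every $u\in\U_N$ satisfies $\|u\|_{C^{2,\gamma}(\ov B)}\geq\exp(e^{N/400})$.
\end{theorem}

\begin{proof}
We may assume that the norm is finite. Take $\delta_j=\max\{2^{-j}\delta_0,e^{-N/50}\}$ and $j_0=\lfloor e^{N/300}\rfloor$. Then $\sum_{j<j_0}\delta_j^{1/4}\leq7\delta_0^{1/4}+j_0e^{-N/200}$. Since $\frac1{15}>\frac3{50}$, both conditions in \eqref{budget} hold for large $N$.

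Let $r=r_{j_0}\leq\exp(-e^{N/300})$, pick $t\in I_{j_0}$, and let $s_0=s(r,t)$ be the maximizer at $\zeta=r$. By \eqref{scales}, $-U(r,s_0)=W_t(r,t)\leq Cr$. The lower bound for $-u$ in Definition \ref{class} then gives $|s_0|\leq CN^Ar$. Using $s_0$ as a competitor at $\zeta=0$, we find:
\[
t\big(U(0,s_0)-U(r,s_0)\big)\geq W(r,t)-W(0,t)\geq r^2/4-Cr^3\geq r^2/8.
\]
As $U$ is even in $x$, Taylor's theorem gives $x_0\in(0,r)$ with $U_{xx}(x_0,s_0)\leq-1/(4t)$. But $U_{xx}(x_0,0)=0$, and $U$ is the composition of $u$ with a fixed smooth map. Hence:
\[
\tfrac14N^{-A-1}\leq C\|u\|_{C^{2,\gamma}(\ov B)}(N^Ar)^\gamma,
\]
which implies the theorem for large $N$.
\end{proof}

\section{Boundary Regularity of the Eigenfunction}\label{S5}

We first check that eigenfunctions belong to the class $\U_N$. Only the size and the symmetry of the weight matter.

\begin{proposition}\label{member}
Let $m=n\geq2$ and $N\geq4$. Let $f\in C^\infty(\ov B)$ be positive and symmetric, with $\frac12g_N\leq f^n\leq2g_N$. Then the eigenfunction of $B$ belongs to $\U_N(n,n,A)$, for some $A$ depending only on $n$.
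\end{proposition}

\begin{proof}
Write $u=u_1$. By \cite[Theorem 1.1]{CLM24}, $u\in C^\infty(B)\cap C^{1,1}(\ov B)$, and uniqueness shows that $u$ is symmetric. Also $-1\leq u<0$ in $B$.

\step{1}{$\lambda_1\leq CN^2$.}
Let $B'$ be the ball of radius $1/N$ centered at $(1-2/N,0)$. On $B'$ we have:
\begin{equation}\label{smallball}
\dd\geq1/N,\qquad g_N\geq e^{-6}.
\end{equation}
The arithmetic-geometric mean inequality gives $\Delta u\geq c\lambda_1(-u)$ on $B'$. Let $\varphi>0$ be the first Dirichlet eigenfunction of the Laplacian on $B'$, whose eigenvalue is $CN^2$. Since $u\,\de_\nu\varphi\geq0$ on $\de B'$, Green's formula gives:
\[
c\lambda_1\int_{B'}(-u)\varphi\leq\int_{B'}\varphi\,\Delta u\leq\int_{B'}u\,\Delta\varphi=CN^2\int_{B'}(-u)\varphi.
\]

\step{2}{The bounds in Definition \ref{class}.}
By Step 1, $0<\det(u_{i\ov j})\leq CN^{2n}g_N(-u)^n\leq CN^{2n}$. The comparison principle then gives $-u\leq CN^2\dd$. By \eqref{ABP}:
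\[
1=\sup_B|u|\leq CN^2\Big(\int_B(-u)\Big)^{1/2n}.
\]
So Lemma \ref{Hopf} gives $-u\geq cN^{-4n}\dd$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
On the ball with $f=e^{M\Re z_1^2}$, the function $f^n$ is a constant multiple of $g_N$, where $N=nM$. The claim follows from Proposition \ref{member} and Theorem \ref{corner}, with $q=n\geq3$.

Now let $u_1$ be the eigenfunction of $\Omega_M$ with $f\equiv1$. The automorphism $\Phi(z_1,w)=(z_1,e^{Mz_1^2/2}w)$ maps $B$ onto $\Omega_M$ and fixes $\Sigma$ pointwise. With $N=(n-1)M$, we have $|\det\Phi'|^2=e^Ng_N$. So $u=u_1\circ\Phi$ is the eigenfunction of $B$ with $f^n=g_N$, and Theorem \ref{corner} applies to it. Since $u_1$ vanishes on $\de\Omega_M$, the functions $|\nabla u|$ and $|\nabla u_1|\circ\Phi$ differ on $\de B$ by a smooth positive factor. The claim for $u_1$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
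Let $(\Omega_M,\omega_0)$ be the domain in $\C^m$ given by Theorem \ref{T1}, with eigenvalue $\lambda$ and eigenfunction $v$. Let $(Y,\omega_Y)$ be a compact K\"ahler manifold of dimension $n-m$, and set $\Omega=\Omega_M\times Y$ and $\omega=\omega_0+\omega_Y$.

Pull back a strictly plurisubharmonic defining function of $\Omega_M$. Its complex Hessian has $m$ positive eigenvalues and $n-m$ zero eigenvalues, so $\Omega$ is strongly $m$-pseudoconvex. The pull-back of $v$ is plurisubharmonic, and:
\[
(\ddbar v)^m\wedge\omega^{n-m}=(-\lambda v)^m\omega_0^m\wedge\omega_Y^{n-m}=\binom nm^{-1}(-\lambda v)^m\omega^n.
\]
By uniqueness, it is the eigenfunction of $(\Omega,\omega)$. It is not in $C^2(\ov\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Write $u=u_1$. In this proof, constants depend only on $\Omega,\omega,f$. Fix $z^0\in\de\Omega$. By \cite[Lemma 1]{Fef74}, there are holomorphic coordinates in which $z^0=(1,0,\dots,0)$ and $\Omega$ has a smooth local defining function
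\[
\rho=|z|^2-1+O(|z-z^0|^4),
\]
with bounds uniform in $z^0$. Fix a small $r>0$ such that $|z-z^0|^2\leq4\Re(1-z_1)$ on $\ov\Omega\cap\{|z-z^0|\leq r\}$. Since $u\in C^{1,1}(\ov\Omega)$, we have $u=a\rho$ with $a$ Lipschitz. Also, $\psi=\det(u_{i\ov j})^{1/n}$ is $C^{1,1}$, being the product of $u$ and a smooth function.

Let $\Theta$ be a skew-Hermitian matrix of norm at most $1$, and let $\kappa>0$ be small. For a function $v$, write $v_\pm(z)=v(e^{\pm\kappa\Theta}z)$ and $\mathcal Dv=\frac12(v_++v_-)-v$. Set:
\[
O=\{|z-z^0|<r,\ \rho<0,\ \rho_\pm<0\},\qquad R=|z-z^0|+\kappa.
\]
Rotations preserve $|z|^2$, so $|\rho_\pm-\rho|\leq C\kappa R^3$ and $|\mathcal D\rho|\leq C\kappa^2R^2$. At a point of $\de O$ where one of $\rho,\rho_\pm$ vanishes, it follows that:
\[
\mathcal Du=a\,\mathcal D\rho+\tfrac12\sum_\pm(a_\pm-a)\rho_\pm\leq C\kappa^2R^2.
\]
On the rest of $\de O$ we have $R\geq r$, and the same bound holds because $u$ is $C^{1,1}$. By concavity of $\det^{1/n}$, the function $v=\frac12(u_++u_-)+C\kappa^2|z-z^0|^2$ satisfies $\det(v_{i\ov j})^{1/n}\geq\psi+\mathcal D\psi+C\kappa^2\geq\psi$ in $O$. The comparison principle therefore gives:
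\[
\mathcal Du\leq C\kappa^2\Re(1-z_1)+C\kappa^4\quad\text{in }O.
\]

At $z=(1-\kappa^2)z^0$, each of $\rho,\rho_\pm$ equals $-2\kappa^2+O(\kappa^4)$. So $z\in O$, and the last estimate becomes $\mathcal Da(z)\geq-C\kappa^2$. Let $\gamma$ be the geodesic of $\de\Omega$ with $\gamma(0)=z^0$ and $\gamma'(0)=\Theta z^0$. The points $z$ and $e^{\pm\kappa\Theta}z$ lie within $C\kappa^2$ of $\gamma(0)$ and $\gamma(\pm\kappa)$. As $a$ is Lipschitz:
\[
a(\gamma(\kappa))+a(\gamma(-\kappa))-2a(\gamma(0))\geq-C\kappa^2.
\]
The same inequality follows for $|\nabla u|=a|\nabla\rho|$, since $|\nabla\rho|$ is smooth and positive. The point $z^0$ and the tangent direction $\Theta z^0$ were arbitrary, so $|\nabla u|$ is semiconvex on $\de\Omega$.
\end{proof}

\section{Applications}\label{S6}

\subsection{The degenerate Dirichlet problem}
\begin{proof}[Proof of Theorem \ref{T4}]
After multiplying $u$ by a constant, the equation is $\det(u_{i\ov j})=g_N\dd^q$. The continuous solution exists and is unique \cite{BT76}, so it is symmetric. Suppose that $u\in C^2(\ov B)$. Then $u\in C^\infty(B)$ by elliptic regularity.

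The comparison principle gives $-u\leq\dd\leq1$. By \eqref{smallball}, $\Delta u\geq cN^{-q/n}$ on $B'$, so Lemma \ref{Hopf} gives $-u\geq N^{-C}\dd$. It follows that $\det(u_{i\ov j})\leq N^{Cq}g_N(-u)^q$. Thus $u\in\U_N(n,q,A)$ with $A=A(n,q)$. For large $N$, this contradicts Theorem \ref{corner}.
\end{proof}

\subsection{Dimension two}
\begin{proof}[Proof of Theorem \ref{T5}]
Here $f^2=g_N$ and $\inf_Bf=e^{-N}$. By Proposition \ref{member}, $u_1\in\U_N(2,2,A)$, and Theorem \ref{critical} gives the stated bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BZ23} Badiane, P., Zeriahi, A. {\em The eigenvalue problem for the complex Monge-Amp\`ere operator}, J. Geom. Anal. {\bf 33} (2023), Paper No. 367.

\bibitem{BD88} Bedford, E., Demailly, J.-P. {\em Two counterexamples concerning the pluri-complex Green function in $\C^n$}, Indiana Univ. Math. J. {\bf 37} (1988), 865--867.

\bibitem{BT76} Bedford, E., Taylor, B. A. {\em The Dirichlet problem for a complex Monge-Amp\`ere equation}, Invent. Math. {\bf 37} (1976), 1--44.

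\bibitem{Bl05} B\l ocki, Z. {\em On uniform estimate in Calabi-Yau theorem}, Sci. China Ser. A {\bf 48} (2005), 244--247.

\bibitem{CLM24} Chu, J., Liu, Y., McCleerey, N. {\em The eigenvalue problem for the complex Hessian operator on $m$-pseudoconvex manifolds}, arXiv:2402.03098.

\bibitem{CLMZ26} Chu, J., Liu, Y., McCleerey, N., Zhang, W. {\em Some variational problems for the complex Monge-Amp\`ere operator}, preprint, arXiv:2604.13421.

\bibitem{Coman00} Coman, D. {\em The pluricomplex Green function with two poles of the unit ball of $\C^n$}, Pacific J. Math. {\bf 194} (2000), 257--283.

\bibitem{Fef74} Fefferman, C. {\em The Bergman kernel and biholomorphic mappings of pseudoconvex domains}, Invent. Math. {\bf 26} (1974), 1--65.

\bibitem{FRS20} Figalli, A., Ros-Oton, X., Serra, J. {\em Generic regularity of free boundaries for the obstacle problem}, Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 132} (2020), 181--292.

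\bibitem{FS19} Figalli, A., Serra, J. {\em On the fine structure of the free boundary for the classical obstacle problem}, Invent. Math. {\bf 215} (2019), 311--366.

\bibitem{GT01} Gilbarg, D., Trudinger, N. S. {\em Elliptic partial differential equations of second order}, Classics in Mathematics, Springer, Berlin, 2001.

\bibitem{HHW11} Hong, J., Huang, G., Wang, W. {\em Existence of global smooth solutions to Dirichlet problem for degenerate elliptic Monge-Amp\`ere equations}, Comm. Partial Differential Equations {\bf 36} (2011), 635--656.

\bibitem{Kis78} Kiselman, C. O. {\em The partial Legendre transformation for plurisubharmonic functions}, Invent. Math. {\bf 49} (1978), 137--148.

\bibitem{LS17} Le, N. Q., Savin, O. {\em Schauder estimates for degenerate Monge-Amp\`ere equations and smoothness of the eigenfunctions}, Invent. Math. {\bf 207} (2017), 389--423.

\bibitem{Lions85} Lions, P.-L. {\em Two remarks on Monge-Amp\`ere equations}, Ann. Mat. Pura Appl. (4) {\bf 142} (1985), 263--275.

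\bibitem{QY26} Qiu, G., Yan, J. {\em Boundary regularity of $k$-Hessian eigenfunctions}, preprint, arXiv:2610.31445.

\bibitem{RW15} Ross, J., Witt Nystr\"om, D. {\em Harmonic discs of solutions to the complex homogeneous Monge-Amp\`ere equation}, Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 122} (2015), 315--335.

\bibitem{RW19} Ross, J., Witt Nystr\"om, D. {\em Applications of the duality between the homogeneous complex Monge-Amp\`ere equation and the Hele-Shaw flow}, Ann. Inst. Fourier {\bf 69} (2019), 1--30; arXiv:1509.02665.

\bibitem{Savin14} Savin, O. {\em A localization theorem and boundary regularity for a class of degenerate Monge-Amp\`ere equations}, J. Differential Equations {\bf 256} (2014), 327--388.

\bibitem{SY23} Savin, O., Yu, H. {\em Contact points with integer frequencies in the thin obstacle problem}, Comm. Pure Appl. Math. {\bf 76} (2023), 4048--4074.

\bibitem{Wang94} Wang, X.-J. {\em A class of fully nonlinear elliptic equations and related functionals}, Indiana Univ. Math. J. {\bf 43} (1994), 25--54.

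\end{thebibliography}
\end{document}
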